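# A wreath product answers Pestov's question on whirly actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Höll and Schneider recently proved that Aut(Ω, μ) has a non-amenable closed subgroup whose action on (Ω, μ) is whirly, answering a 2010 question of Pestov. We give a one-page proof from the definitions. The group is the closure of the wreath product Aut([0,1)) ≀ F₂, acting on a product of intervals. An independent supplement gives short proofs of their results on L⁰ groups, unitary groups of II₁ factors and full groups.

## 1. Introduction

Let (Ω, μ) be a non-atomic standard probability space. Its group Aut(Ω, μ) of measure-preserving transformations, taken modulo null sets, is a topological group in the *weak topology*. This is the coarsest topology making each map g ↦ gA continuous for the distance μ(A △ B).

A *near-action* of a topological group G is a continuous homomorphism from G to the automorphism group of a probability space. It is *whirly* if, for all sets A, B of positive measure, every identity neighbourhood of G contains an element g such that A ∩ gB has positive measure. The group G is *amenable* if each of its continuous actions on a non-empty compact Hausdorff space has an invariant regular Borel probability measure.

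**Theorem 1** (Höll–Schneider [HS, Corollary 1.5]). *For every non-atomic standard probability space (Ω, μ), there is a non-amenable closed subgroup G ≤ Aut(Ω, μ) whose natural near-action on (Ω, μ) is whirly.*

### Previous work

Glasner, Tsirelson and Weiss [GTW] introduced whirly actions. Every ergodic near-action of a Lévy group is whirly [GTW, GW], and Glasner and Weiss asked whether a closed subgroup of Aut(Ω, μ) with a whirly natural action must be Lévy. Pestov [P] gave amenable counterexamples and asked whether such a subgroup must be amenable. Theorem 1 says that it need not be.

The only earlier proof we know is that of [HS]. It has four main ingredients.

1. Certain Polish groups are shown to be *whirly groups*: every invariant regular probability measure on a compact G-space is supported on fixed points. This rests on concentration of measure, through [PS].
2. A theorem of [GW, P] shows that every ergodic near-action of such a group is whirly.
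3. Gaussian actions and weak mixing provide an ergodic embedding into Aut(Ω, μ) [HS, Theorem 1.3].
4. Non-amenability comes from earlier theorems on L⁰ groups, von Neumann algebras or full groups.

### What is new

The proof in Section 2 uses none of these ingredients. The observation behind it is that whirliness of an *action* depends only on elements near the identity, whereas amenability can fail because of a discrete quotient. The two properties can therefore be arranged separately. On $[0,1)^{F_2}$, transformations of the individual coordinates give whirliness, and the shift of the coordinates gives the quotient F₂.

The idea of proving whirliness by swapping two small sets comes from [GTW, §3], where it is applied to the whole automorphism group. We apply it in each coordinate.

Section 2 is the entire proof of Theorem 1. Section 3 is a separate supplement on the particular groups studied in [HS].

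## 2. Proof of Theorem 1

Let Γ be the free group on two generators a, b, with identity e. All non-atomic standard probability spaces are isomorphic, so we may take $\Omega=[0,1)^\Gamma$, with μ the product of Lebesgue measures.

For s ∈ Γ, let $W_s$ be the set of all transformations g of Ω of the form

$$(gx)_{st}=T_t(x_t)\qquad(t\in\Gamma),$$

where each $T_t$ is a measure-preserving Borel bijection of [0,1). Then $W_rW_s\subseteq W_{rs}$ and $W_s^{-1}=W_{s^{-1}}$. The closures $G_s=\overline{W_s}$ in Aut(Ω, μ) satisfy the same relations, so

$$G=\bigcup_{s\in\Gamma}G_s$$

is a group.

**G is closed.** Let $C=\{x: x_e<1/2\}$. For $g\in W_s$, the set gC has measure 1/2 and depends only on the coordinate s. By independence of the coordinates, and then by continuity,

$$\mu(gC\,\triangle\, hC)=\tfrac12\qquad(g\in G_r,\ h\in G_s,\ r\ne s).$$

Hence every $g_0\in\operatorname{Aut}(\Omega,\mu)$ has a neighbourhood meeting at most one $G_s$, namely $\{g:\mu(gC\triangle g_0C)<1/4\}$. It follows that G is closed, and that the sets $G_s$ are pairwise disjoint and open in G.

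**G is not amenable.** By the previous step, sending $G_s$ to s defines a continuous homomorphism of G onto the discrete group Γ. So G acts continuously, through Γ, on the compact space of infinite reduced words in $a^{\pm1},b^{\pm1}$.

This action has no invariant probability measure m. Indeed, let [c] be the set of words beginning with the letter c. Then $c^{-1}[c]$ is the complement of $[c^{-1}]$. Invariance would give $m[a]+m[a^{-1}]=1=m[b]+m[b^{-1}]$, for a total mass of 2.

**The action is whirly.** Enumerate $\Gamma=\{t_1,t_2,\dots\}$. An *n-box* is a set

$$\{x: x_{t_1}\in I_1,\ \dots,\ x_{t_n}\in I_n\}$$

whose *sides* $I_i$ are dyadic intervals $[j2^{-n},(j+1)2^{-n})$. The partitions of Ω into n-boxes become finer as n grows, and together they generate the Borel σ-algebra.

Let A and B have positive measure. For every large n there is a union D of n-boxes with μ(A △ D) < μ(A), that is, with μ(D ∖ A) < μ(D ∩ A). So A fills more than half of some n-box P. Likewise, for every large n, B fills more than half of some n-box Q.

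Define $g_n\in W_e$ as follows. For i ≤ n, let $T_{t_i}$ swap the i-th sides of P and Q by translation and fix the rest of [0,1). If these sides coincide, or if i > n, let $T_{t_i}$ be the identity.

Then $g_nQ=P$. So A and $g_nB$ each fill more than half of P, and therefore $\mu(A\cap g_nB)>0$. On the other hand,

$$\mu\{x:g_nx\ne x\}\le 2n\,2^{-n}\longrightarrow0,$$

so $g_n$ tends to the identity. ∎

## 3. Supplement: the groups of Höll and Schneider

The group of Section 2 has a whirly action, as Pestov's question requires, but its discrete quotient prevents it from being a whirly group. The examples in [HS] are whirly groups. They are also *inert*: in every continuous action on a non-empty compact Hausdorff space, each group element has a fixed point. We now prove these additional statements directly. The main change is that an inequality between commuting projections replaces concentration of measure.

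Let 𝒜 be a Boolean algebra, viewed as an algebra of subsets of a set Z. A *submeasure* is a monotone subadditive function φ: 𝒜 → [0,∞) with φ(∅) = 0. It is a *measure* if it is finitely additive. It is *diffuse* if Z has finite partitions into sets of arbitrarily small submeasure. For a topological group H, the group L⁰(φ, H) is the two-sided Hausdorff completion of the group of 𝒜-simple functions Z → H, with the topology of convergence in φ.

A *k-cover* is a sequence $C_1,\dots,C_m\in\mathcal A$ covering each point at least k times. Let c(ξ) be the supremum of k/m over all such covers by sets of submeasure at most ξ. A diffuse φ is *elliptic* if c(ξ) = O(ξ²) as ξ → 0 [SS]. So a non-elliptic φ satisfies

$$\inf\Big\{\frac1k\sum_{j=1}^m\varphi(C_j)^2:\ k\ge1,\ (C_j)_{j\le m}\text{ is a }k\text{-cover}\Big\}=0.\tag{$*$}$$

Every diffuse measure also satisfies (∗), as fine partitions show.

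**Theorem 2** (cf. [HS, Theorem 1.4]). *Let G be one of the following groups:*

- *(a) L⁰(φ, H), for a diffuse submeasure φ and a topological group H;*
- *(b) the unitary group U(M) of a II₁ factor, with the topology of the trace 2-norm;*
- *(c) the full group [E] of a countable measure-preserving equivalence relation on a non-atomic standard probability space, with the metric d(g,h) = μ{x : gx ≠ hx}.*

*Then G is inert. Assume further, in case (a), that φ satisfies (∗). Then G is a whirly group, and every ergodic near-action of G is whirly.*

For full groups, Avraham-Re'em and Peterzil [AP] prove that even quasi-invariant measures for Borel actions are supported on fixed points.

### Reduction to integer-valued functions

Let S(φ) be the additive group of 𝒜-simple functions h: Z → ℤ. Put |h| = φ({h ≠ 0}), and give S(φ) the pseudometric |h − h′|. Write **1** for the constant function 1. The following reduction follows the strategy of [HS].

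**Lemma 3.** *A dense set of elements of G have the form ρ(**1**) for a continuous homomorphism ρ: S(φ) → G. Here φ is the given submeasure in case (a), and a diffuse measure depending on the element in cases (b) and (c).*

*Proof.* (a) For a simple function g, put $\rho(h)(z)=g(z)^{h(z)}$. This equals the identity outside {h ≠ 0}, so ρ is continuous.

(b) Given g ∈ U(M), choose a maximal abelian ∗-subalgebra N containing g. Let 𝒜 be the Boolean algebra of projections of N, and let φ be the trace. If p were an atom of 𝒜, then pMp would commute with N. This would give pMp = pN = ℂp, which is impossible in a II₁ factor. So φ is countably additive and atomless, hence diffuse.

For a finite partition of unity $(p_i)$ in 𝒜, put $\rho(\sum k_ip_i)=\sum g^{k_i}p_i$. Then $\|\rho(h)-1\|_2^2\le4|h|$.

(c) By Rokhlin's lemma, the elements g with all orbits finite are dense in [E]. For such g, let φ be the restriction of μ to the g-invariant Borel sets. Identify the space with [0,1]. The invariant function sending x to the least point of its orbit has finite fibres. Its distribution is therefore non-atomic, so φ is diffuse. Put $\rho(h)(x)=g^{h(x)}x$. Then d(ρ(h), id) ≤ |h|. ∎

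### Whirliness

The next proof uses a Hilbert space form of the Efron–Stein inequality, applied to the covers of [SS].

**Lemma 4.** *Suppose φ satisfies (∗). Let $h\mapsto T_h$ be a homomorphism from S(φ) to the automorphism group of a probability space (X, ν). Let A, B be measurable and δ > 0. If $\nu(T_hA\cap B)=0$ whenever |h| < δ, then $\nu(T_{\mathbf 1}A\cap B)=0$.*

*Proof.* Fix a k-cover $C_1,\dots,C_m$. Let $D_1,\dots,D_n$ be the atoms of the finite algebra it generates, and let L be the countable group generated by the indicators $1_{D_i}$. Write $\pi(h)f=f\circ T_h^{-1}$ for f ∈ L²(ν), and define

$$f=\sup_{h\in L}\ \max(\delta-|h|,0)\,1_{T_hA}.$$

Almost everywhere, f = δ on A and f = 0 on B. The triangle inequality for |·| gives $\|\pi(h)f-f\|_\infty\le|h|$ for h ∈ L.

Let $P_i$ be the orthogonal projection onto the vectors fixed by $\pi(1_{D_i})$. These projections commute. Put

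$$P=\prod_iP_i,\qquad Q_j=\prod_{i:\,D_i\subseteq C_j}P_i .$$

By the mean ergodic theorem, $Q_jf$ is a limit of averages of vectors π(h)f, with h ∈ L vanishing outside $C_j$. Hence $\|f-Q_jf\|_2\le\varphi(C_j)$.

We also have $k(1-P)\le\sum_j(1-Q_j)$. Indeed, on a joint eigenspace where some $P_i$ vanishes, at least k of the $Q_j$ vanish. Since π(**1**) fixes Pf, we obtain

$$\delta^2\,\nu(T_{\mathbf 1}A\cap B)\le\|\pi(\mathbf 1)f-f\|_2^2\le4\|f-Pf\|_2^2\le\frac4k\sum_j\varphi(C_j)^2.$$

Now apply (∗). ∎

### Inertness

The next lemma is a case of Sabok's theorem [S], which builds on Farah and Solecki [FS]. We give a short version of that Borsuk–Ulam argument. It uses two standard facts [M, Chapter 6]:

- The r-fold join of ℤ/p is (r−2)-connected.
- (Dold's theorem.) There is no equivariant continuous map from an m-connected ℤ/p-space to a sphere of dimension at most m carrying a free ℤ/p-action.

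**Lemma 5.** *If φ is diffuse, then **1** has a fixed point in every continuous action of S(φ) on a non-empty compact Hausdorff space X.*

*Proof.* Fix $x_0\in X$, a continuous map $f:X\to\mathbb R^d$ and ε > 0. Put $F(h)=f(h\cdot x_0)$. It suffices to find h with ‖F(h + **1**) − F(h)‖ ≤ 3ε. For then, as f and ε vary, the closed sets {x : ‖f(**1**·x) − f(x)‖ ≤ 3ε} have the finite intersection property, and a common point is fixed by **1**.

By compactness of X, choose δ > 0 such that ‖F(h) − F(h′)‖ ≤ ε whenever |h − h′| ≤ δ. Partition Z into N *blocks* of submeasure at most δ/(2d). Choose a prime p ≥ 2N and put r = dp. Subdivide the blocks into sets $D_0,\dots,D_{n-1}$ of submeasure at most δ/r, listed block by block. Associate $D_i$ with [i, i+1), so that each block corresponds to a subinterval of [0,n).

View a point z of the r-fold join of ℤ/p as a division of [0,n) into r consecutive half-open intervals, each non-empty one carrying a label in {0, …, p−1}. The generator ω of ℤ/p adds 1 to every label modulo p. For u ∈ [0,1), let $h_{z,u}\in S(\varphi)$ take on $D_i$ the label of the point i+u. Put

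$$h_z=h_{z,0},\qquad\Phi(z)=\int_0^1F(h_{z,u})\,du.$$

The map Φ is continuous, since F is bounded and a small change of z alters the labels only on a set of small length. Also $h_{z,u}$ and $h_z$ differ on fewer than r of the $D_i$, so $\|\Phi(z)-F(h_z)\|\le\varepsilon$.

There is a z for which all the vectors $\Phi(\omega^jz)$ coincide. Otherwise, subtracting their mean and normalising would give an equivariant map from the join to the unit sphere of $\{(v_j)\in(\mathbb R^d)^p:\sum v_j=0\}$. This sphere has dimension r−d−1 ≤ r−2, and the cyclic shift acts freely on it because p is prime. That contradicts Dold's theorem.

Fewer than N intervals of this z meet more than one block. So at least p/2 labels occur on no such interval, and one of these labels occurs on at most r/(p/2) = 2d intervals. Replacing z by some $\omega^jz$, we may assume that this label is p−1. Then $\{h_z=p-1\}$ lies in at most 2d blocks, so $|h_{\omega z}-(h_z+\mathbf 1)|\le\delta$. Thus

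$$F(h_z+\mathbf 1)\approx F(h_{\omega z})\approx\Phi(\omega z)=\Phi(z)\approx F(h_z),$$

with each error at most ε. ∎

### Proof of Theorem 2

Call the elements provided by Lemma 3 *good*.

Let G act continuously on a non-empty compact Hausdorff space X. Every good element has a fixed point, by Lemma 5. The set of elements having a fixed point is closed, by compactness of X. Hence G is inert.

Now assume (∗) in case (a). Let ν be an invariant regular probability measure on X, and let x lie in its support. Suppose that gx ≠ x for a good g. Choose open sets A ∋ x and B ∋ gx, and an identity neighbourhood V, with VA ∩ B = ∅. Lemma 4 gives ν(A ∩ g⁻¹B) = 0, although A ∩ g⁻¹B is a neighbourhood of x. This contradiction shows that all good elements fix x. By density, so does G. Hence G is a whirly group.

Finally, consider an ergodic near-action on a probability space (Y, ν), and sets A, B of positive measure. The set {g : ν(gA ∩ B) > 0} is open, and it is non-empty by ergodicity. It therefore contains a good element. By Lemma 4 it meets every identity neighbourhood, so the near-action is whirly. ∎

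### Realising these groups in Aut(Ω, μ)

The concrete examples of [HS] now follow by the Gaussian method of [P, HS]. For a non-zero separable real Hilbert space ℋ, the Gaussian construction embeds O(ℋ) as a topological subgroup of Aut(Ω, μ). A subgroup with no non-zero finite-dimensional invariant subspace in ℋ acts ergodically; see [KL, Appendix E and Theorem 2.38], applied to a countable dense subgroup.

Let G be one of the whirly groups of Theorem 2, and suppose it is non-trivial, Polish and unitarily representable. Embed G in some O(ℋ) with ℋ separable, and pass to the orthogonal complement of the fixed vectors. The unit sphere of any non-zero finite-dimensional invariant subspace would carry an invariant measure of full support, and so would be fixed pointwise. Hence there is no such subspace.

The Gaussian near-action is therefore ergodic, and it is whirly by Theorem 2. The image of G is closed because G is Polish. Thus the general embedding theorem [HS, Theorem 1.3], which we do not reprove, is not needed here either.
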